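# The lifetime of a neutrally stable strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutrally stable strategy can be displaced in two steps: a neutral mutant spreads by genetic drift, and a second mutant then exploits it. We determine how long this takes in a population of size $N$ with mutation rate $\mu$, throughout the range $(\log N/N)^2\ll\mu\ll1$, for one neutral mutant and any finite number of other strategies. If the second mutant selects against the neutral one, escape takes time $\exp((V+o(1))N\sqrt\mu)$, where $V$ is an explicit integral. If it selects for the neutral one, there is no barrier on this scale.

We then treat the repeated prisoner's dilemma with the strategies always cooperate, always defect, tit-for-tat and suspicious tit-for-tat. Whenever defecting against tit-for-tat does not pay, the stationary population cooperates almost all the time, and we find the exact exponential rate of the probability that defection takes over. The rare mutation limit predicts instead that defection prevails for a positive fraction of the time.

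## 1 Introduction

### 1.1 Background

In many games the natural equilibria are only neutrally stable. Tit-for-tat in the repeated prisoner's dilemma is the standard example [BL87]. An unconditional cooperator earns the same payoff as the residents, so its frequency can drift upwards, and once it is common a defector can invade. This is called an *indirect invasion* [vV12]. García and van Veelen [GvV16] showed that such paths lead out of every equilibrium of the repeated prisoner's dilemma when the continuation probability is large. The question they start from, "how stable is neutrally stable?", also has a quantitative side: how long does the equilibrium last, and where does the population spend its time?

The usual tool is the rare mutation limit [FI06], in which $\mu\to0$ with $N$ fixed. The neutral mutant then fixes before the second mutant appears, and the equilibrium lasts of order $1/\mu$ generations. In a large population, however, the second mutant keeps appearing while the first is still drifting, and each failed invasion changes the population that it tried to invade. We show that this feedback can change both the lifetime and the long-run outcome.

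### 1.2 Summary of the main results

Let $\Delta$ be the simplex of frequencies of $q\ge3$ types, with vertices $e_i$. For a set $J$ of types, $\Delta^J$ is the face supported on $J$. Fix smooth functions $r_{ik}:\Delta\to(0,\infty)$ and a probability vector $m$ with positive entries. The state $X_t\in\Delta\cap N^{-1}\mathbb Z^q$ makes the jump
$$x\mapsto x+\frac{e_k-e_i}{N}\qquad\text{at rate}\qquad Nx_i\big(x_kr_{ik}(x)+\mu m_k\big).\tag{1.1}$$
The first term describes imitation or reproduction, and the second describes mutation. The *Moran process* for a matrix $A$ with positive entries is the case $r_{ik}=f_k$, where $f=Ax$. Pairwise comparison with the Fermi rule is also of the form (1.1).

**Assumption 1.1.** Throughout, $\mu=\mu_N\to0$, and $\lambda:=N\sqrt\mu$ satisfies $\lambda/\log N\to\infty$.

Define the birth rates, death rates, growth rates and mean drift by
$$r_j^+=\sum_ix_ir_{ij},\qquad r_j^-=\sum_kx_kr_{jk},\qquad s_j=r_j^+-r_j^-,\qquad g_j=x_js_j .$$
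For the Moran process $s_j=f_j-\sum_ix_if_i$, so $\dot x=g(x)$ is the replicator equation.

We call the edge $E=\Delta^{\{1,2\}}$ *neutral* if $r_{12}=r_{21}=:r$ on $E$. Then $g=0$ on $E$. We regard functions on $E$ as functions of $z=x_2$, and write $\xi=1-x_1-x_2$ for the total frequency of the other types. Set
$$\kappa(z)=\sum_{j\ge3}m_j\Big(1-\frac{r_j^-(z)}{r_j^+(z)}\Big)^+,\qquad V(z)=\int_0^z\sqrt{\frac{\kappa(u)}{r(u)\,u(1-u)}}\,du .\tag{1.2}$$
Thus $N\mu\kappa$ is the rate at which successful invaders arise.

**Assumption 1.2.** The edge $E$ is neutral, and there are $0\le z_0<z_*<1$, $c>0$ and a smooth function $H:\Delta\to\mathbb R$ such that

1. $\kappa=0$ on $[0,z_0]$ and $\kappa>0$ on $(z_0,z_*]$;
2. $H=x_2$ on $E$;
3. $g\cdot\nabla H\le-c\,\xi$ on $\{H\le z_*\}$.

In words, invasions are possible beyond $z_0$, but up to $z_*$ they push the population back towards type 1.

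**Theorem 1.3.** *Suppose that Assumption 1.2 holds, and let $\tau=\inf\{t:H(X_t)\ge z_*\}$. Uniformly over initial states with $H(x)\le z_0$,*
$$\lambda^{-1}\log\tau\to V(z_*)\ \text{ in probability},\qquad \lambda^{-1}\log\mathbb E_x\tau\to V(z_*).$$

For matrix games, the presence of a barrier can be read off from the payoffs.

**Theorem 1.4.** *Consider the Moran process with $A_{11}=A_{21}$ and $A_{12}=A_{22}$. Suppose that $s_j(0)<0$ for all $j\ge3$, and that $\max_{j\ge3}s_j(z)$ first vanishes at $z_0\in(0,1)$. Call $j\ge3$ a* first invader *if $s_j(z_0)=0$. Let $\sigma_\eta=\inf\{t:\xi(X_t)\ge\eta\}$.*

1. *If $A_{2j}<A_{1j}$ for every first invader, then Assumption 1.2 holds for all $z_*>z_0$ close enough to $z_0$. For every $\eta>0$ there is $v>0$ such that $\mathbb P_{e_1}(\sigma_\eta\le e^{v\lambda})\le e^{-v\lambda}$ for large $N$.*
2. *If $A_{2j}>A_{1j}$ for some first invader, then there is $\eta>0$ such that, for every $v>0$, $\mathbb P_{e_1}(\sigma_\eta\le e^{v\lambda})\ge e^{-v\lambda}$ for large $N$.*

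Now consider the repeated prisoner's dilemma in which cooperating costs $1$ and gives the opponent $b$. The continuation probability is $\delta\in(0,1)$, and we assume that $\delta b>1$. The strategies are:

- $\mathsf C$, always cooperate;
- $\mathsf T$, tit-for-tat;
- $\mathsf D$, always defect;
- $\mathsf S$, suspicious tit-for-tat, which defects first and then copies the opponent.

In this order, the payoffs per round are
$$\Pi=\begin{pmatrix}b-1&b-1&-1&\delta b-1\\ b-1&b-1&-(1-\delta)&\frac{\delta b-1}{1+\delta}\\ b&(1-\delta)b&0&0\\ b-\delta&\frac{b-\delta}{1+\delta}&0&0\end{pmatrix}.$$
Take the Moran process with $A_{ik}=1+w\Pi_{ik}$, for any fixed $w\in(0,1)$, and let $\pi_N$ be its stationary law. Put
$$t_{\mathsf S}=\frac{1-\delta^2}{\delta(b-\delta)},\qquad t_{\mathsf D}=\frac1{\delta b},$$
so that $0<t_{\mathsf S}<t_{\mathsf D}<1$. For $t<t_{\mathsf D}$ define
$$I(t)=\int_{\max(t,t_{\mathsf S})}^{t_{\mathsf D}}\left(\frac{m_{\mathsf D}\,w\,(1-\delta bu)}{(1+w(b-1))\,(1+wb(1-\delta u))\,u(1-u)}\right)^{1/2}du>0 .$$

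**Theorem 1.5.** *In this model:*

1. *The mean of $x_{\mathsf D}+x_{\mathsf S}$ under $\pi_N$ is $O(\mu)$.*
2. *For $t\in(0,t_{\mathsf D})$, we have $-\lambda^{-1}\log\pi_N(x_{\mathsf T}\le t)\to I(t)$.*
3. *Let $\mathcal D_a=\{x_{\mathsf D}+x_{\mathsf S}\ge1-a\}$ with $a\in(0,t_{\mathsf S}]$. Then $\pi_N(\mathcal D_a)=e^{-(I(t_{\mathsf S})+o(1))\lambda}$, and the mean time to reach $\mathcal D_a$ from $e_{\mathsf T}$ is $e^{(I(t_{\mathsf S})+o(1))\lambda}$.*

**Remark 1.6.** The rare mutation limit gives a different answer. By [FI06], as $\mu\to0$ with $N$ fixed, $\pi_N$ converges to the stationary law $\nu$ of a chain on the vertices. Its rates are proportional to $m_k\rho_{ik}$, where $\rho_{ik}$ is the fixation probability of one $k$-mutant among $i$-residents.

No rare mutant is favoured at $e_{\mathsf T}$ or $e_{\mathsf D}$, so $\rho_{\mathsf Tk}$ and $\rho_{\mathsf Dk}$ are $O(1/N)$. Moreover $\rho_{\mathsf{TC}}=1/N$, while $\rho_{\mathsf{CD}}$ and $\rho_{\mathsf{ST}}$ are bounded below. Balancing fluxes gives $\nu_{\mathsf T}=O(N\nu_{\mathsf C})$, $\nu_{\mathsf C}=O(\nu_{\mathsf D}/N)$ and $\nu_{\mathsf S}=O(\nu_{\mathsf T}/N)$. Hence $\nu_{\mathsf D}$ stays bounded away from zero as $N\to\infty$.

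**Remark 1.7.** The barrier protecting tit-for-tat is present for every finite list of strategies that contains $\mathsf T,\mathsf C,\mathsf D$ and in which only $\mathsf T$ and $\mathsf C$ never defect first. Let $u_j,v_j>0$ be the discounted frequencies with which another strategy $j$ defects against $\mathsf C$ and against $\mathsf T$. At $x_{\mathsf C}=z$,
$$s_j=w\big(u_jz-(\delta b-1)v_j(1-z)\big),\qquad \Pi_{\mathsf Tj}-\Pi_{\mathsf Cj}=b(u_j-v_j)+\delta v_j .$$
First invaders minimise $v_j/u_j$, and this ratio equals $1$ for $\mathsf D$. They therefore have $v_j\le u_j$, and Theorem 1.4(1) applies.

We do not treat neutral faces of higher dimension, or the range $\lambda=O(\log N)$. Theorem 1.5 concerns the four strategies above. Further neutral mutants can open other escape routes.

### 1.3 Relation to existing literature

Imhof, Fudenberg and Nowak [IFN05] studied cycles between $\mathsf C$, $\mathsf D$ and $\mathsf T$, with analytic results in the rare mutation limit. For two strategies, Wu, Gokhale, Wang and Traulsen [WGWT12] showed that this limit is accurate when $\mu\ll(N\log N)^{-1}$, except in coexistence games. Theorem 1.3 shows that with a third strategy its transition times can be wrong already for $\mu$ slightly larger than $N^{-2}$.

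Arbitrary mutation rates have been treated under weak selection [A+09]. For infinite populations, Binmore and Samuelson [BS99] analysed the deterministic effect of mutation on components of equilibria. Tkadlec, Hilbe and Nowak [THN23] found in simulations that mutation beyond the rare mutation regime can greatly increase cooperation. To our knowledge, no asymptotics of the lifetime or of the stationary law were known for these models at fixed selection strength in the range of Assumption 1.1.

Freidlin–Wentzell theory [FW12] works at speed $N$, where all our exponents vanish. Katzenberger's theorem [K91] describes diffusion along a manifold of equilibria, and was applied to an evolutionary game in [PP18]. It requires the manifold to be attracting, whereas our exponent is accumulated entirely where it is repelling. The scale $N\sqrt\mu$ is familiar from stochastic tunnelling [IMN04, DSS09], where a second mutation pre-empts the fixation of the first. The function $V$ is a distance of Agmon type [A82].

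#### Overview of the proof

Heuristically, moving along $E$ at speed $\dot z$ by drift costs $N\dot z^2/(4rz(1-z))$ per unit time. Avoiding successful invaders costs $N\mu\kappa$ per unit time. Optimising over the speed gives $\lambda V$.

As in [K91], we follow the process through a coordinate along the manifold. Instead of the projection defined by the flow, we use the function $H$, which only has to be monotone. Exponentials of $\lambda H$, corrected by a factor for each invader, give matching super- and submartingales. For Theorem 1.5 we must also return to cooperation from an arbitrary state at negligible cost. We do this by eliminating types one at a time with logarithmic Lyapunov functions.

## 2 Costs of transitions

We write $n_j=Nx_j$, and $\tau_B$ for the hitting time of $B$. Positive constants $c,C$ do not depend on $N$ and may change between lines. The generator $\mathcal L$ satisfies
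$$\mathcal L\phi=g\cdot\nabla\phi+O(\mu+1/N)\tag{2.1}$$
for smooth $\phi$. If $E$ is neutral, then $|g|\le C\xi$.

For $B,B'\subset\Delta$, write $B\xrightarrow{v}B'$ if, for every $\varepsilon>0$ and all large $N$,
$$\mathbb P_x(\tau_{B'}\le e^{\varepsilon\lambda})\ge e^{-(v+\varepsilon)\lambda}\quad\text{for all states }x\in B .$$
We call $v$ a *cost*, and omit it when it is zero. Costs add along successive steps, by the strong Markov property. If the relation holds for all $v>v_0$, then it holds for $v_0$. By Assumption 1.1, polynomial times and polynomially small probabilities cost nothing.

If $\Delta\xrightarrow{v}B$, repeated attempts give, for large $N$,
$$\sup_x\mathbb E_x\tau_B\le e^{(v+\varepsilon)\lambda},\qquad\sup_x\mathbb P_x(\tau_B>e^{(v+\varepsilon)\lambda})\le\exp(-e^{\varepsilon\lambda/4}).\tag{2.2}$$

The theorems follow from five propositions.

**Proposition 2.1.** *Under Assumption 1.2, let $z_1\in(z_0,z_*)$ and $\varepsilon>0$. For large $N$, all $t\ge0$ and all states with $H(x)\le z_1$,*
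$$\mathbb P_x(\tau\le t)\le(1+t)\,e^{-(V(z_*)-V(z_1)-\varepsilon)\lambda}.$$

**Proposition 2.2.** *If $E$ is neutral and $z_1\in(0,1)$, then $E\xrightarrow{V(z_1)}E\cap\{x_2\ge z_1\}$.*

**Proposition 2.3.** *Under Assumption 1.2, $\Delta\to E\cup\{H\ge z_*\}$. Moreover, $\{H\le z_1\}\to E$ for every $z_1\in(z_0,z_*)$.*

**Proposition 2.4.** *Let $R\subset\Delta^J$ and $\theta\in\mathbb R^J$, and suppose that $\sum_{i\in J}\theta_is_i\ge c_0>0$ on $R$. Then*
$$\Delta^J\to(\Delta^J\setminus R)\cup\bigcup_{i:\,\theta_i<0}\Delta^{J\setminus\{i\}} .$$
*Suppose also that $\phi$ is smooth, $g\cdot\nabla\phi\le0$ on $R$, and $u<u'$. For initial states in $R\cap\{\phi\le u\}$, the set $\Delta^J\setminus R$ may then be replaced by its intersection with $\{\phi\le u'\}$.*

**Proposition 2.5.** *Consider the Moran process with $E$ neutral. Suppose that $A_{2j}>A_{1j}$, and that $s_j(z)$ is increasing with a zero at $z_j\in(0,1)$. Then for every $\eta\in(0,1)$,*
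$$\Delta^{\{1,2,j\}}\xrightarrow{V(z_j)}\{x_j\ge1-\eta\}\cup\Delta^{\{2,j\}} .$$

## 3 Proof of the main results

*Proof of Theorem 1.3.* Since $V(z_0)=0$, letting $z_1\downarrow z_0$ in Proposition 2.1 gives both lower bounds. Propositions 2.3 and 2.2 give $\Delta\xrightarrow{V(z_*)}\{H\ge z_*\}$, and (2.2) gives both upper bounds. ∎

*Proof of Theorem 1.4.* The functions $s_j(z)$ are affine, so part 1 of Assumption 1.2 holds for every $z_*\in(z_0,1)$.

(1) Let $\zeta:\Delta\to[0,1]$ be smooth and equal to $x_2/(x_1+x_2)$ on $\{\xi\le1/2\}$. Put $H=\zeta+M\xi$ with $M\ge\max(2,1/\eta)$. On $\{H\le z_*\}$ we have $M\xi\le z_*-\zeta$. Since $s_j(x)=s_j(\zeta)+O(\xi)$,
$$g\cdot\nabla H=\sum_{j\ge3}x_j\Big[\zeta(1-\zeta)(A_{2j}-A_{1j})+O(z_*-\zeta)+Ms_j(\zeta)\Big],$$
where the implied constant does not depend on $M$. We choose the parameters in three steps.

- Choose $\varepsilon,c>0$ so that, for first invaders, the first two terms sum to at most $-2c$ whenever $z_0-\varepsilon\le\zeta\le z_*\le z_0+\varepsilon$. Take $\varepsilon$ small enough that the other $s_j$ are negative on $[0,z_0+\varepsilon]$.
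- Take $M$ so large that the bracket is at most $-c$ whenever $\zeta\le z_0-\varepsilon$ or $j$ is not a first invader.
- Take $z_*$ so close to $z_0$ that $Ms_j(z_*)\le c$ for all $j$.

Then Assumption 1.2 holds. As $H(e_1)=0$ and $\sigma_\eta\ge\tau$, Proposition 2.1 gives the claim with $v=V(z_*)/3$.

(2) We have $s_j(1)>0$, so for small $\eta$ the rate $s_j$ is bounded below by a positive constant on $\Delta^{\{2,j\}}\cap\{x_j\le\eta\}$. Apply Proposition 2.5, whose cost is $V(z_0)=0$, and then Proposition 2.4 with $\theta=e_j$. This gives $\{e_1\}\to\{x_j\ge\eta\}$. ∎

*Proof of Theorem 1.5.* Put $P=\Pi x$ and
$$\beta=\frac{\delta(\delta b-1)}{1+\delta}>0,\qquad h=\delta(b-1)-\beta=\frac{1-\delta}{t_{\mathsf S}} .$$
Then $s_i-s_k=w(P_i-P_k)$, and
$$P_{\mathsf C}-P_{\mathsf D}=\delta b(x_{\mathsf T}+x_{\mathsf S})-1,\quad P_{\mathsf T}-P_{\mathsf C}=\delta x_{\mathsf D}-\beta x_{\mathsf S},\quad P_{\mathsf S}-P_{\mathsf D}=\beta x_{\mathsf T}-\delta x_{\mathsf C}.\tag{3.1}$$
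There are two neutral edges. On the cooperative edge $E$, with $(1,2)=(\mathsf T,\mathsf C)$,
$$s_{\mathsf D}=w\delta b(t_{\mathsf D}-x_{\mathsf T}),\qquad s_{\mathsf S}=wh(t_{\mathsf S}-x_{\mathsf T}).\tag{3.2}$$
Hence $V(1-\max(t,t_{\mathsf S}))=I(t)$. On the defecting edge $\Delta^{\{\mathsf D,\mathsf S\}}$,
$$s_{\mathsf C}=w\delta b(x_{\mathsf S}-t_{\mathsf D}),\qquad s_{\mathsf T}=wh(x_{\mathsf S}-t_{\mathsf S}).\tag{3.3}$$
Below, $\xi=x_{\mathsf D}+x_{\mathsf S}$ and $z_0=1-t_{\mathsf D}$.

**The barrier.** Fix $z_*\in(z_0,1-t_{\mathsf S})$. When $x_{\mathsf S}=0$, (3.1) gives
$$g_{\mathsf T}=w\,x_{\mathsf T}x_{\mathsf D}\big((h+\beta)x_{\mathsf T}-(1-\delta)\big),$$
and the last factor is positive for $x_{\mathsf T}\ge t_{\mathsf S}$. Together with (3.2), this shows that on $\{x_{\mathsf T}\ge1-z_*\}$,
$$g_{\mathsf T}\ge c_1x_{\mathsf D}-C_1x_{\mathsf S},\qquad s_{\mathsf S}\le-c_1+C_1\xi .$$
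Let $\ell=C_1/c_1$ and $H=1-x_{\mathsf T}+Mx_{\mathsf S}e^{-\ell x_{\mathsf T}}$. On $\{H\le z_*\}$ we have $x_{\mathsf T}\ge1-z_*$ and $x_{\mathsf S}\le e^\ell/M$. Therefore, for large $M$,
$$g\cdot\nabla H\le-c_1x_{\mathsf D}+C_1x_{\mathsf S}+Mx_{\mathsf S}e^{-\ell x_{\mathsf T}}\big(-c_1+(1+\ell)C_1x_{\mathsf S}\big)\le-c_1x_{\mathsf D}-x_{\mathsf S}.$$
Thus Assumption 1.2 holds.

**Return to cooperation.** Fix $z_1\in(z_0,z_*)$ and let $B=\{H\le z_1\}$. We claim that $\Delta\to B$.

Let $\alpha=b(1+\delta)/(\delta(b+1))$, which exceeds $1$. By (3.1),
$$\alpha(P_{\mathsf T}-P_{\mathsf S})+(\alpha-1)(P_{\mathsf D}-P_{\mathsf C})=\frac{\delta b-1}{b+1}>0\quad\text{on }\Delta .$$
Proposition 2.4 gives $\Delta\to\{x_{\mathsf S}=0\}\cup\{x_{\mathsf C}=0\}$.

On $\{x_{\mathsf S}=0,\ x_{\mathsf T}\le1-z_1\}$ we have $P_{\mathsf D}-P_{\mathsf C}\ge\delta b(z_1-z_0)$. The same proposition gives $\{x_{\mathsf S}=0\}\to B\cup\{x_{\mathsf C}=0\}$.

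On $\{x_{\mathsf C}=0\}$ we use Proposition 2.5 with $(1,2,j)=(\mathsf D,\mathsf S,\mathsf T)$. It applies because $A_{\mathsf{ST}}-A_{\mathsf{DT}}=w\beta>0$. Its cost is zero, because both rates in (3.3) are nonpositive for $x_{\mathsf S}\le t_{\mathsf S}$. We reach either $\{x_{\mathsf T}\ge1-\eta\}$, which lies in $B$ for small $\eta$, or $\Delta^{\{\mathsf S,\mathsf T\}}$. On the latter, $P_{\mathsf T}-P_{\mathsf S}=\beta/\delta$, so Proposition 2.4 leads to $e_{\mathsf T}\in B$. This proves the claim.

**Escape.** By the claim and Proposition 2.3, $\Delta\to E$. Proposition 2.2 then gives
$$\Delta\xrightarrow{I(t)}\{x_{\mathsf T}\le t\}\qquad\text{for }t\in[t_{\mathsf S},t_{\mathsf D}).\tag{3.4}$$
Since $A_{\mathsf{CS}}-A_{\mathsf{TS}}=w\beta>0$, Proposition 2.5 also applies with $(1,2,j)=(\mathsf T,\mathsf C,\mathsf S)$. It leads from $E$ to $\mathcal D_a\cup\Delta^{\{\mathsf C,\mathsf S\}}$ at cost $I(t_{\mathsf S})$.

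On $\{x_{\mathsf T}=0,\ x_{\mathsf C}\ge a\}$ we have $P_{\mathsf D}-P_{\mathsf S}\ge\delta a$, so $\{x_{\mathsf T}=0\}\to\mathcal D_a\cup\Delta^{\{\mathsf C,\mathsf D\}}$. On $\Delta^{\{\mathsf C,\mathsf D\}}$ we have $P_{\mathsf D}-P_{\mathsf C}=1$, which leads to $e_{\mathsf D}$. Hence
$$\Delta\xrightarrow{I(t_{\mathsf S})}\mathcal D_a\subset\{x_{\mathsf T}\le a\}\qquad\text{for }a\in(0,t_{\mathsf S}].\tag{3.5}$$

**The stationary law.** Suppose that $\Delta\xrightarrow{v}B'$. The total jump rate is at most $CN$. The expected time spent in $B'$ during $[0,e^{\varepsilon\lambda}+1]$ is therefore at least $cN^{-1}e^{-(v+\varepsilon)\lambda}$. By stationarity, $\pi_N(B')\ge e^{-(v+o(1))\lambda}$. So (3.4) and (3.5) give the lower bounds on probabilities in parts 2 and 3.

For the upper bounds, stationarity at time $u=e^{\varepsilon\lambda}$ gives
$$\pi_N(H\ge z_*)\le\sup_x\mathbb P_x(\tau_B>u)+\sup_{x\in B}\mathbb P_x(\tau\le u).$$
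Use (2.2) and Proposition 2.1, and let $z_1\downarrow z_0$ and $\varepsilon\downarrow0$. We obtain
$$\pi_N(H\ge z_*)\le e^{-(V(z_*)-o(1))\lambda}.\tag{3.6}$$
Since $H\ge1-x_{\mathsf T}$, the upper bounds follow on letting $z_*\uparrow1-\max(t,t_{\mathsf S})$. The mean time in part 3 is bounded above by (3.5) and (2.2), and below by Theorem 1.3.

For part 1, the explicit form of $H$ shows that its second-order Taylor terms contribute $O((x_{\mathsf S}+\mu)/N)$ to $\mathcal LH$. Hence $\mathcal LH\le-c\xi+C\mu$ on $\{H\le z_*\}$, while $|\mathcal LH|\le C$ everywhere. From $\int\mathcal LH\,d\pi_N=0$ we get
$$\int\xi\,d\pi_N\le C\mu+C\pi_N(H\ge z_*).$$
The last term is $o(\mu)$, by (3.6) and Assumption 1.1. ∎

### Outline of the remainder of the article

Proposition 2.4 is proved in Section 4, Propositions 2.1 and 2.2 in Section 5, and Propositions 2.3 and 2.5 in Section 6. Each proof uses only what has been proved before it in these sections.

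## 4 Removing types

Let $\tilde{\mathbb P}$ be the law of the chain with some transitions deleted, and let $\tilde{\mathcal L}$ be its generator. Suppose that the total deleted rate is at most $\rho$ until a stopping time $\sigma\le t$. Requiring that no deleted transition occurs gives
$$\mathbb P(\Gamma)\ge e^{-\rho t}\,\tilde{\mathbb P}(\Gamma)\qquad\text{for }\Gamma\in\mathcal F_\sigma .\tag{4.1}$$
Deleting all mutations corresponds to $\rho=N\mu=o(\lambda)$.

**Lemma 4.1.** *There is $c_*>0$ such that the following holds for $\varepsilon\in(0,1/2]$, $L>0$ and large $N$. Suppose that the types in a set $J'$ have $n\le L\lambda$ individuals in total. With probability at least $\frac12e^{-N\mu}(c_*\varepsilon)^n$, within unit time these types are absent, no new type has appeared, and no coordinate has moved by more than $\varepsilon$.*

*Proof.* Delete all mutations and all births of types in $J'$. The deleted rate is at most $N\mu+Cn$. The number of individuals with types in $J'$ is then a pure death process, with death rate per individual bounded below. Take $t=c\varepsilon$ with $c$ small. This number is zero at time $t$ with probability at least $(c'\varepsilon)^n$.

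The number of jumps by time $t$ is dominated by a Poisson variable of mean $\varepsilon N/2$. It exceeds $\varepsilon N$ with probability at most $e^{-\varepsilon N/6}$, which is negligible because $n=o(N)$. Now use (4.1). ∎

In particular, removing at most $\varepsilon\lambda$ individuals costs $O(\varepsilon)$ when the displacement does not matter.

*Proof of Proposition 2.4.* Let $n_*=\lceil N\mu+\sqrt{\lambda/\log N}\,\rceil$. By Assumption 1.1,
$$n_*\to\infty,\qquad n_*\ge N\mu,\qquad n_*\log(1/\mu)=o(\lambda).\tag{4.2}$$

We first raise each type with $\theta_i>0$ to at least $n_*$ individuals. To do so, require each successive jump to be a mutation from the most abundant type to the type being raised. Each such jump has conditional probability at least $c\mu$, and at most $qn_*$ are needed. Given these jumps, their total duration is at most $N^3$ with probability at least $1/2$. By (4.2), this step has zero cost and moves the state by $o(1)$.

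Next delete all mutations. For each $i$ with $\theta_i>0$, also delete the deaths of type $i$ at states with $n_i=n_*$. The deleted rate is at most $Cn_*$. Let $\sigma$ be the first time at which the chain is outside $R$, or $n_i\le n_*$ for some $i$ with $\theta_i<0$. Suppose that $\sigma>0$. Until time $\sigma$, the function $\Lambda=\sum_i\theta_i\log x_i$ satisfies $|\Lambda|\le C\log(1/\mu)$. Before $\sigma$,
$$\tilde{\mathcal L}\Lambda\ge\sum_i\theta_is_i-\frac C{n_*}-\frac{Cn_*}N\ge\frac{c_0}2 .$$
Here the term $C/n_*$ comes from expanding the logarithms. Deleting a death of type $i$ only increases the drift of $\theta_i\log x_i$, and changes the drift of each other logarithm by $O(n_*/N)$.

By Dynkin's formula and Markov's inequality, $\sigma\le t:=C\log(1/\mu)$ with $\tilde{\mathbb P}$-probability at least $3/4$. If $\phi$ is given, then $\tilde{\mathcal L}\phi\le Cn_*/N$ on $R$, and the martingale part of $\phi(X)$ has variance $O(t/N)$. Since $tn_*/N\to0$, we have $\phi(X_{\sigma\wedge t})\le u'$ with probability tending to one.

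By (4.1) and (4.2), the deletions cost nothing. If the chain is still in $R$ at time $\sigma$, some type with $\theta_i<0$ has at most $n_*=o(\lambda)$ individuals. Lemma 4.1 removes it at zero cost. ∎

## 5 Exponential test functions

In this section $E$ is neutral, and sums over $j$ run over $j\ge3$. Let $G$ and $\gamma_j\ge0$ be smooth functions on $\Delta$. For $\eta\in(0,\infty)$ put
$$\psi(n)=\eta\lambda\big(1-e^{-n/(\eta\lambda)}\big),$$
and for $\eta=\infty$ put $\psi(n)=n$. Define
$$\Phi=\lambda G-\sum_j\gamma_j\psi(n_j),\qquad p_j=\gamma_j\psi'(n_j),\qquad y=\nabla G-\sum_j\frac{\psi(n_j)}\lambda\nabla\gamma_j,$$
$$\Sigma=\sum_jn_jp_j,\qquad Q(x,y)=\frac12\sum_{i,k}x_ix_kr_{ik}(x)(y_k-y_i)^2 .$$
On $E$ we have $Q=r\,z(1-z)(y_2-y_1)^2$.

**Lemma 5.1.** *The expansion*
$$e^{-\Phi}\mathcal Le^\Phi=\lambda\,g\cdot y+N\mu\,Q(x,y)-\sum_j(1-e^{-p_j})\big[n_j(r_j^+-r_j^-e^{p_j})+N\mu m_j\big]+o(N\mu+\lambda\xi+\Sigma)$$
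*holds uniformly over all states if $\eta<\infty$. If $\eta=\infty$, it holds uniformly over $\{\xi\le L\sqrt\mu\}$ for each fixed $L$.*

*Proof.* In both cases $\psi(n_j)\le C\lambda$ and $n_jp_j\le C\lambda$. So $y$ is bounded and $x_jp_j\le C\sqrt\mu$. For a jump $x\mapsto x'$ from type $i$ to type $k$, write $\Phi(x')-\Phi(x)=Y_1+Y_2$, where
$$Y_1=-\sum_j\gamma_j(x)\big[\psi(n_j')-\psi(n_j)\big]=p_i^--p_k^+ .$$
Here $p_j^\pm=p_j(1+O(1/\lambda))$, and $p_1^\pm=p_2^\pm=0$. Taylor's formula gives
$$Y_2=\sqrt\mu\,(y_k-y_i)+O(\sqrt\mu/N)+O(1/N)\,\mathbf 1_{\{\max(i,k)\ge3\}} .$$
We sum the three terms of
$$e^{Y_1+Y_2}-1=(e^{Y_1}-1)+(e^{Y_2}-1)+(e^{Y_1}-1)(e^{Y_2}-1)$$
against the jump rates.

Jumps with $\max(i,k)\ge3$ have total rate $O(N\xi+N\mu)$. The second term therefore contributes
$$\lambda\,g\cdot y+N\mu Q+O(\lambda\mu+\sqrt\mu+\xi).$$
The third contributes $O(\sqrt\mu\,(\Sigma+N\mu))$. Both errors are admissible, since $\sqrt\mu=N\mu/\lambda$.

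For the first term, write
$$e^{Y_1}-1=(e^{p_i^-}-1)+(e^{-p_k^+}-1)+O(p_ip_k).$$
The remainders contribute at most $C\Sigma\sum_j(x_jp_j+\mu)=o(\Sigma)$. The birth and death rates of type $j$ are
$$n_j(r_j^+-x_jr_{jj})+N\mu m_j+O(\mu n_j)\qquad\text{and}\qquad n_j(r_j^--x_jr_{jj})+O(\mu n_j).$$
The terms containing $r_{jj}$ contribute $n_jx_j\,O(p_j^2+p_j/\lambda)=o(\Sigma)$. Replacing $p_j^\pm$ by $p_j$ gives an error $O((\Sigma+N\mu)/\lambda)$. What remains is
$$\sum_j\Big[(n_jr_j^++N\mu m_j)(e^{-p_j}-1)+n_jr_j^-(e^{p_j}-1)\Big],$$
which equals the third term of the expansion. ∎

*Proof of Proposition 2.1.* Choose a smooth nondecreasing $W:\mathbb R\to\mathbb R$ such that
$$W'>0\ \text{ and }\ rz(1-z)W'^2<\kappa\ \text{ on }[z_1,z_*],\qquad W(z_*)-W(z_1)\ge V(z_*)-V(z_1)-\varepsilon/3 .$$
Let $\gamma_j=\chi(\log(r_j^+/r_j^-))$, where $\chi$ is smooth and $(u-2\varepsilon')^+\le\chi(u)\le(u-\varepsilon')^+$. For small $\varepsilon'>0$,
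$$rz(1-z)W'^2+\varepsilon'\le\sum_jm_j(1-e^{-\gamma_j})\quad\text{on }[z_1,z_*].\tag{5.1}$$
Moreover, $r_j^+-r_j^-e^{p_j}\ge(1-e^{-\varepsilon'})r_j^+$ whenever $p_j>0$.

Apply Lemma 5.1 with $G=W\circ H$ and a small finite $\eta$. Then $y=W'(H)\nabla H+O(\eta)$. Assumption 1.2 and $|g|\le C\xi$ give $g\cdot y\le-c\xi$ on $\{z_1\le H\le z_*\}$. On this set,
$$e^{-\Phi}\mathcal Le^\Phi\le-c\lambda\xi-c\Sigma+N\mu\Big[Q(x,y)-\sum_jm_j(1-e^{-p_j})+o(1)\Big].\tag{5.2}$$
We show that the right-hand side is negative.

If $\xi\ge L\sqrt\mu$, then $\lambda\xi\ge LN\mu$. Since $Q$ is bounded, the first term dominates for a large constant $L$.

Suppose that $\xi<L\sqrt\mu$. Then $x$ is within $o(1)$ of the point $z=H(x)$ of $E$, so
$$Q(x,y)\le rz(1-z)W'(z)^2+C\eta+o(1).$$
For each $j$ and large $N$ we also have
$$c\,n_jp_j+N\mu m_j(1-e^{-p_j})\ge N\mu\big[m_j(1-e^{-\gamma_j})-C\eta\big].$$
Indeed, if $n_j\le\eta^2\lambda$, then $p_j\ge(1-\eta)\gamma_j$. Otherwise $n_jp_j\ge\eta^2e^{-L/\eta}\lambda\gamma_j$, and $\lambda/(N\mu)\to\infty$. By (5.1), the right-hand side of (5.2) is negative if $\eta$ is small enough.

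On $\{H\le z_1\}$ we have $\Phi\le\lambda W(z_1)$. The jumps of $\Phi$ are bounded, so $\mathcal Le^\Phi\le CNe^{\lambda W(z_1)}$ there. Dynkin's formula gives
$$\mathbb E_xe^{\Phi(X_{t\wedge\tau})}\le(1+CNt)\,e^{\lambda W(z_1)} .$$
Finally, $\Phi(X_\tau)\ge\lambda(W(z_*)-C\eta)$. Take $C\eta\le\varepsilon/3$, and use $CN\le e^{\varepsilon\lambda/3}$. ∎

*Proof of Proposition 2.2.* Fix a small $\varepsilon>0$ with $2\varepsilon<\min(z_1,1-z_1)$.

**Leaving the vertex.** If $x_2=0$, a mutation to type 2 has zero cost, so assume that $n_2\ge1$. Delete all mutations. While $x_2\le1/2$, the count $n_2$ is a time change, at a rate bounded below, of the critical linear birth and death process $Z$ with unit rates. By Kendall's formula [K48],
$$\mathbb P(Z_u\ge n\mid Z_0=1)=\frac1{1+u}\Big(\frac u{1+u}\Big)^{n-1}\ge\frac{e^{-n/u}}{1+u}.$$
Take $n=\lceil2\varepsilon N\rceil$ and $u=\sqrt{\varepsilon/\mu}$. Both $n/u$ and $N\mu u$ are $O(\sqrt\varepsilon\,\lambda)$. By (4.1), we reach $E\cap\{x_2\ge2\varepsilon\}$ at cost $O(\sqrt\varepsilon)$.

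**Crossing the edge.** Put $z_+=z_1+\varepsilon$. Choose smooth functions $\gamma_j>0$ and $U$ of $z=x_2$ such that, on $[\varepsilon,z_+]$,
$$e^{\gamma_j}>r_j^+/r_j^-,\qquad U'>0,\qquad rz(1-z)U'^2>\sum_jm_j(1-e^{-\gamma_j}),$$
and such that
$$e^{-\gamma_j(z_+)}<c_*\varepsilon,\qquad U(z_+)-U(\varepsilon)\le V(z_+)+\varepsilon .$$
This is possible because $\gamma_j$ can be taken arbitrarily close to $(\log(r_j^+/r_j^-))^+$ outside an arbitrarily short interval ending at $z_+$. On that interval, the sum over $j$ is at most $1$.

Use Lemma 5.1 with $G=U(x_2)$ and $\eta=\infty$. Let $\sigma$ be the exit time from
$$\{\varepsilon<x_2<z_+,\ \xi\le L\sqrt\mu\}.$$
On this set, the terms proportional to $n_j$ in the expansion sum to at least $cN\xi$. The term $\lambda g\cdot y$ is $O(\sqrt\mu\,N\xi)$, and so is the effect of the gradients $\nabla\gamma_j$ on $N\mu Q$. The strict inequality for $U'$ therefore gives
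$$\mathcal Le^\Phi\ge cN\mu\,e^\Phi .$$
Start from $x\in E$ with $2\varepsilon\le x_2<z_1$. Stopping at $\sigma\wedge N$, and using $N^2\mu=\lambda^2$, we obtain
$$e^{\lambda U(2\varepsilon)}\le\mathbb E_x\big[e^{\Phi(X_\sigma)};\,\sigma\le N\big]+e^{C\lambda-c\lambda^2}.$$
At an exit with $x_2\le\varepsilon$ we have $\Phi\le\lambda U(\varepsilon)+1$. At an exit with $\xi>L\sqrt\mu$ we have $\Phi\le\lambda(U(z_+)-c'L)+1$, where $c'>0$ does not depend on $L$. For large $L$, both contributions are negligible. At the remaining exits, $e^{-\gamma_j}\le c_*\varepsilon$. Hence
$$\mathbb E_x\big[(c_*\varepsilon)^{N\xi(X_\sigma)};\ \sigma\le N,\ x_2(X_\sigma)\ge z_+\big]\ge\tfrac14e^{-(V(z_+)+\varepsilon)\lambda}.$$
By Lemma 4.1, the integrand is at most $2e^{N\mu}$ times the conditional probability of reaching $E\cap\{x_2\ge z_1\}$ within one more unit of time.

The total cost is at most $V(z_1+\varepsilon)+O(\sqrt\varepsilon)$. Let $\varepsilon\downarrow0$. ∎

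## 6 Reaching and leaving the edge

*Proof of Proposition 2.3.* Let $\sigma$ be the first time at which $H\ge z_*$ or $\xi\le\varepsilon\sqrt\mu$. Since $\mu+1/N=o(\sqrt\mu)$, (2.1) gives $\mathcal LH\le-c\varepsilon\sqrt\mu$ before $\sigma$. Hence $\mathbb E_x\sigma\le C/(\varepsilon\sqrt\mu)\le N$ for large $N$.

From $\{\xi\le\varepsilon\sqrt\mu\}$, Lemma 4.1 leads to $E$ at cost $O(\varepsilon)$. Letting $\varepsilon\downarrow0$ proves the first statement. For the second, Proposition 2.1 shows that $\mathbb P_x(\tau\le N^2)\to0$ uniformly over $\{H\le z_1\}$. ∎

*Proof of Proposition 2.5.* We work in $\Delta^{\{1,2,j\}}$. Put
$$O=\{x_j<1-\eta\},\qquad \omega=A_{2j}-A_{1j}>0 .$$
Let $\zeta$ be a smooth function equal to $x_2/(x_1+x_2)$ near the closure of $O$. On $O$,
$$s_2-s_1=\omega x_j,\qquad s_j(x)=s_j(\zeta)+O(x_j),\qquad g\cdot\nabla\zeta=\omega\,\zeta(1-\zeta)\,x_j .\tag{6.1}$$
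Call $O^c\cup\Delta^{\{2,j\}}$ the target. Fix a small $\varepsilon>0$. We pass through the following four cases in order.

**Below the threshold.** On $R=O\cap\{\zeta\le z_j-\varepsilon\}$, (6.1) shows that $M(s_2-s_1)-s_j$ is bounded below by a positive constant if $M$ is large. Proposition 2.4 leads at zero cost to the target, to $E$, or to $O\cap\{\zeta>z_j-\varepsilon\}$.

**Near the threshold.** Start in $O$ with $|\zeta-z_j|<\varepsilon$, and delete all mutations. Let $\sigma$ be the first time at which the chain leaves $O$, or $x_j\le\sqrt{\varepsilon\mu}$, or $\zeta\notin(z_j-2\varepsilon,z_j+\varepsilon)$. Before $\sigma$,
$$\tilde{\mathcal L}\zeta\ge2c\,x_j-C/N\ge c\sqrt{\varepsilon\mu},$$
with $c$ independent of $\varepsilon$. Optional stopping gives
$$\tilde{\mathbb E}\sigma\le C\sqrt{\varepsilon/\mu},\qquad\tilde{\mathbb P}\big(\zeta(X_\sigma)\le z_j-2\varepsilon\big)\le\tfrac23+o(1).$$
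With probability at least $1/5$, one of the other alternatives therefore occurs by time $10C\sqrt{\varepsilon/\mu}$. By (4.1), the deletion costs $O(\sqrt\varepsilon)$. If $x_j\le\sqrt{\varepsilon\mu}$, Lemma 4.1 removes type $j$ at a further cost $O(\sqrt\varepsilon)$. We thus reach the target, $E$, or $O\cap\{\zeta\ge z_j+\varepsilon\}$.

**On the edge.** Proposition 2.2 leads from $E$ to $E\cap\{\zeta\ge z_j+\varepsilon\}$ at cost $V(z_j+\varepsilon)$.

**Above the threshold.** On $R=O\cap\{\zeta\ge z_j+\varepsilon/2\}$, the function $M(s_2-s_1)+s_j$ is bounded below by a positive constant if $M$ is large. Apply Proposition 2.4 with $\phi=-\zeta$, $u=-z_j-\varepsilon$ and $u'=-z_j-\varepsilon/2$. From $O\cap\{\zeta\ge z_j+\varepsilon\}$, at zero cost, either type 1 disappears or the chain leaves $R$ with $\zeta\ge z_j+\varepsilon/2$. In the second case it has left $O$. In both cases it is in the target.

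The total cost is at most $V(z_j+\varepsilon)+O(\sqrt\varepsilon)$. Let $\varepsilon\downarrow0$. ∎
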